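\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Minimum Number of Colored Radial Orderings Grows Linearly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Place $n$ red and $n$ blue points generically in the plane.  From each possible viewpoint, record the circular sequence of colors that is seen.  D\'{\i}az-B\'a\~nez, Fabila-Monroy and P\'erez-Lantero (2012) showed that, for even $n$, the least possible number of distinct sequences is between $n$ and $O(n^2)$, and conjectured that it is quadratic.  We disprove the conjecture and determine the order of growth: for every $n$, the minimum lies between $n$ and $3n$.  The construction uses nearly parallel red-blue pairs and two distant points which hide the reversal of those pairs.
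\end{abstract}

Let $S$ consist of $n$ red and $n$ blue points in the real plane, no three on a line.  An \textit{observation point} is a point $p$ that lies on none of the lines spanned by $S$.  Turn a ray once counterclockwise about $p$, writing $R$ whenever it passes a red point and $B$ whenever it passes a blue one.  The result is a circular word $w(p)$, called a \textit{colored radial ordering} of $S$.  Words that differ by a rotation are regarded as equal.  Write $\rho(S)$ for the number of distinct words $w(p)$ as $p$ ranges over all observation points.  Following \cite{DFP12}, say that $S$ is in \textit{strong general position} if no point outside $S$ lies on three of its spanned lines, and let $g(n)$ be the minimum of $\rho(S)$ over all such sets.

The word $w(p)$ is constant on each cell of the arrangement of spanned lines, so $\rho(S) = O(n^4)$.  If the points carry distinct labels instead of colors, this order of magnitude is always attained, by a theorem of Kyn\v{c}l and Soukup \cite{KS24}.  With two colors there can be far fewer words.  D\'{\i}az-B\'a\~nez, Fabila-Monroy and P\'erez-Lantero \cite{DFP12} proved for even $n$ that
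$$
g(n) \ge n \qquad \hbox{and} \qquad g(n) = O(n^2),
$$
and they conjectured in \cite[Section 4]{DFP12} that $g(n) = \Theta(n^2)$.  We will show that $g(n) \le 3n$ for all $n$, even or odd.

For completeness, we start with the lower bound.  Both the bound and the walk used to prove it come from \cite{DFP12}; we tell the resulting words apart by a congruence.

\begin{prop} \label{lower} Every set $S$ as above satisfies $\rho(S) \ge n$.
\end{prop}

\begin{proof} Number the letters of a circular word $1,\dots,2n$, and add up the positions of the $n$ letters $R$.  A rotation by one place changes this sum by $n$ modulo $2n$, so its residue modulo $n$ depends only on the circular word.  Now move $p$ once around a small circle centered at a red point $s$.  The other points keep their circular order, while $s$ passes each of them once, always in the same sense.  Each time that $s$ passes a blue point, the residue moves one step in a fixed direction.  Hence all $n$ residues occur.
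\end{proof}

Our construction will produce only two kinds of words.  Call a circular word \textit{split} if it has the form $(RB)^j(BR)^{n-j}$ with $1 \le j \le n$.  Call it \textit{nearly alternating} if it can be turned into $(RB)^n$ by at most two disjoint transpositions of adjacent letters.  Both classes are closed under reversal and under exchange of the two colors.

\begin{lemma} \label{words} At most $3n$ circular words of length $2n$ are split or nearly alternating.  Moreover, any word obtained by inserting one $R$ and one $B$ into $(RB)^{n-1}$ is split.
\end{lemma}

\begin{proof} There are at most $n$ split words, and $(RB)^n$ is one of them.  Since $(RB)^n$ is invariant under rotation by two places, a single transposition produces at most two words from it.  Two disjoint transpositions can be listed so that the second starts $d$ places after the first, where $2 \le d \le n$.  The resulting word is determined by $d$ and the parity of the place where the first one starts.  The total is at most $n + 2 + 2(n-1) = 3n$.

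For the second claim, we may assume that $n \ge 2$.  Inserting $R$ creates exactly one occurrence of $RR$.  Inserting $B$ then either restores alternation or creates exactly one occurrence of $BB$.  In the latter case, cutting in the middle of $RR$ and in the middle of $BB$ leaves a power of $RB$ and a power of $BR$.
\end{proof}

The upper bound in \cite{DFP12} replaces each vertex of a polygon by a tiny cluster colored $RBBR$, and studies the limit as the clusters shrink.  We borrow this method, but our clusters will be pairs.  The difficulty is that a pair reads $RB$ from one side and $BR$ from the other.  The remedy is the observation that
\begin{equation}
R\,(BR)^k\,B\,(RB)^{n-1-k} = (RB)^n \label{walls}
\end{equation}
for $0 \le k \le n-1$.  Thus two single points can conceal the reversal of any number of pairs, provided that they separate the pairs of one orientation from those of the other.  We arrange this by making all pairs nearly horizontal and putting the single points far to the left and right.

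Fix $n \ge 3$ and set $m = n-1$.  We work in the real projective plane, so lines include their points at infinity.  Let $\omega$ be the point at infinity of the horizontal lines, and refer to the $x$-axis simply as the \textit{axis}.  Choose \textit{base points} $s_i = (x_i,y_i)$, $1 \le i \le m$, in strong general position, such that no two of the \textit{base lines} $s_is_j$ are parallel.  After a rotation and a translation, we may assume that
$$
0 < y_1 < y_2 < \cdots < y_m
$$
and that the horizontal line $H_i$ through $s_i$ contains no intersection point of two base lines other than $s_i$.

For $M > 0$, let $\Omega$ consist of the points $(x,y)$ with $|x| > M$ and $|y| < |x|/M$, together with the points at infinity whose slope is less than $1/M$ in absolute value.  These open sets shrink to $\omega$ as $M \to \infty$.  Fix $M > \max_i |x_i|$ so large that $\Omega$ meets no base line.  From every point of $\Omega$ with $x < -M$, the lines to $s_1,\dots,s_m$ then have increasing slopes.  Indeed, this is true far out along the axis, and the order cannot change within a connected set that avoids the base lines.

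Next, place a red point $r_0 = (-L,0)$ and a blue point $b_0 = (L,0)$.  Let $Z_i$ be the union of all lines through $s_i$ that miss the open segment $r_0b_0$.  This is a compact double wedge, and it decreases to $H_i$ as $L \to \infty$.  Since $H_i \cap H_j = \{\omega\}$ for $i \ne j$, we can fix $L > M$ so large that the following hold:
\begin{enumerate}
\item[(a)] $Z_i \cap Z_j \subseteq \Omega$ whenever $i \ne j$.
\item[(b)] $Z_i$ contains no intersection point of two base lines other than $s_i$.
\item[(c)] Each base line $s_is_j$ meets $Z_i$ only at $s_i$.
\end{enumerate}

It remains to add the pairs.  Fix $C > \sqrt{y_m}$.  For $\delta > 0$ and $1 \le i \le m$, let $\ell_i$ be the line
$$
y = y_i + \delta \left(C - \sqrt{y_i}\right) x.
$$
Place a blue point $b_i$ and a red point $r_i$ on $\ell_i$, with $x$-coordinates $x_i - \delta$ and $x_i + \delta$, respectively, and call them \textit{pair $i$}.  For a point $p$ lying neither on these lines nor on the axis, define
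$$
D(p) = \{ i \mid 1 \le i \le m \hbox{ and } p \hbox{ is above } \ell_i \}.
$$
The slopes were chosen to give the following property, in which intervals may be empty.

\begin{lemma} \label{interval} The set $D(p)$ is always an interval of integers.  If $p$ is below the axis, then $D(p) = \{1,\dots,k\}$ for some $k \ge 0$.  Both statements remain true after any sufficiently small perturbation of $\ell_1,\dots,\ell_m$.
\end{lemma}

\begin{proof} Put $t = \delta x$ and $f_t(z) = z^2 + t(C-z)$, so that the height of $\ell_i$ over $x$ is $f_t(\sqrt{y_i})$.  The function $f_t$ is strictly convex, which proves the first statement.  On $(0,C)$ it is positive when $t \ge 0$ and strictly increasing when $t \le 0$, which proves the second.

The same facts show that no three of the $\ell_i$ are concurrent and that no two of them meet on the axis.  Their slopes are distinct and nonzero.  So these lines and the axis form a simple arrangement with no parallel lines, and a small perturbation does not change the set of sign patterns of its cells.
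\end{proof}

We now move the points of the pairs slightly, so that the $2n$ points $r_0,b_0,\dots,r_m,b_m$ are in strong general position and span no two parallel lines.  This is possible because each forbidden coincidence is a nontrivial polynomial condition on the coordinates; if $r_0$ and $b_0$ move as well, an affine map close to the identity puts them back.  Call the resulting set $S_\delta$, and from now on write $\ell_i$ for the line $b_ir_i$.  We take the perturbation small enough that Lemma \ref{interval} holds, that $b_i$ is still to the left of $r_i$, and that
$$
b_i \to s_i, \qquad r_i \to s_i, \qquad \ell_i \to H_i \qquad \hbox{as } \delta \to 0.
$$
The base points themselves do not belong to $S_\delta$.

Given an observation point $p$, the \textit{arc} of pair $i$ is the set of directions of rays from $p$ that meet the segment $b_ir_i$.  We say that a point lies in an arc if its direction from $p$ does.  Since $b_i$ is to the left of $r_i$, reading counterclockwise along this arc gives
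\begin{equation}
BR \ \hbox{ if } p \hbox{ is above } \ell_i, \qquad RB \ \hbox{ if } p \hbox{ is below } \ell_i. \label{side}
\end{equation}
Likewise, the rays that meet the segment $r_0b_0$ run counterclockwise from $r_0$ to $b_0$ when $p$ is above the axis, and from $b_0$ to $r_0$ when $p$ is below it.

In the next three lemmas, $\delta$ runs through a sequence tending to $0$, and $p = p_\delta$ is an observation point for $S_\delta$ that converges to a point $q$ of the projective plane.  The word \textit{eventually} means for all but finitely many terms of the sequence.  We first treat viewpoints that are distant and nearly horizontal.

\begin{lemma} \label{far} If $q \in \Omega$, then $w(p)$ is eventually split.
\end{lemma}

\begin{proof} Eventually $p \in \Omega$.  Reflecting in the $y$-axis and exchanging the colors preserves all of the properties established above, so it suffices to treat the terms for which $p$ has $x$-coordinate less than $-M$.  Surround each $s_i$ by a disc that contains pair $i$ and whose radius tends to $0$.  As $q$ lies on no base line, eventually no line through $p$ meets two of these discs.  By the choice of $\Omega$, the arcs of the pairs are then disjoint and appear in the counterclockwise order $1,\dots,m$.  Let $K$ be the convex hull of the pairs.  Eventually $K$ lies in a fixed compact subset of the region $|x| < M$, $y > 0$.

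Suppose first that $q \ne \omega$.  We claim that eventually $D(p) = \{1,\dots,k\}$ for some $k$, with $k = 0$ if $p$ is below the axis.  If $q$ is finite, this follows from $\ell_i \to H_i$, since $q$ lies on at most one of $H_1,\dots,H_m$ and the axis.  If $q$ is at infinity, then its direction is not horizontal, so $p$ is eventually above all or below all of $\ell_1,\dots,\ell_m$ and the axis.  This proves the claim.

If $p$ is below the axis, then by (\ref{side}), deleting $r_0$ and $b_0$ from $w(p)$ leaves $(RB)^m$.  If $p$ is above the axis, then the ray from $p$ through $r_0$ misses $K$: it has $x < -M$ until it reaches $r_0$, and $y < 0$ afterwards.  So deleting $b_0$ from $w(p)$ leaves
$$
R\,(BR)^k\,(RB)^{m-k} = (RB)^k\,R\,(RB)^{m-k}.
$$
In either case $w(p)$ arises from $(RB)^m$ by inserting one $R$ and one $B$, and it is split by Lemma \ref{words}.

Now suppose that $q = \omega$.  Eventually $p$ is to the left of all of $S_\delta$.  The lines $pr_0$ and $pb_0$ converge to the axis, so they eventually pass below $K$.  Hence $r_0$ and $b_0$ come before all of the pairs in order of slope.  If $p$ is above the axis, then Lemma \ref{interval} gives
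$$
w(p) = RB\,(RB)^j\,(BR)^k\,(RB)^{m-j-k}
$$
for some $j,k \ge 0$.  If $p$ is below the axis, it gives
$$
w(p) = BR\,(BR)^k\,(RB)^{m-k}
$$
for some $k \ge 0$.  Both circular words are split.
\end{proof}

For the remaining viewpoints we use (\ref{walls}).  The points $r_0$ and $b_0$ divide the circle of directions at $p$ into two parts.  The \textit{first side} runs counterclockwise from $r_0$ to $b_0$, and the \textit{second side} runs counterclockwise from $b_0$ to $r_0$.  Call a pair \textit{correct} if its arc lies in the interior of the first side and reads $BR$, or lies in the interior of the second side and reads $RB$.  By (\ref{walls}), the points $r_0$ and $b_0$, together with any collection of correct pairs whose arcs are disjoint, form an alternating word.

\begin{lemma} \label{correct} If $q \notin Z_i$, then pair $i$ is eventually correct.
\end{lemma}

\begin{proof} We have $q \ne s_i$, and the line $qs_i$ crosses the open segment $r_0b_0$.  Eventually the same is true of every line joining $p$ to a point of the segment $b_ir_i$.  In particular, the arc of pair $i$ contains neither $r_0$ nor $b_0$.  Also, $\ell_i$ eventually passes above the whole segment $r_0b_0$.  Let $z$ be the point where the line $pr_i$ crosses this segment.  There are three possible positions for $p$ on that line.

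If $r_i$ is between $p$ and $z$, then $p$ is above both $\ell_i$ and the axis, and the ray from $p$ through $r_i$ meets the segment $r_0b_0$.  So the pair is on the first side and reads $BR$.  If $p$ is between $r_i$ and $z$, then $p$ is below $\ell_i$ and above the axis, and the ray misses the segment.  If $z$ is between $p$ and $r_i$, then $p$ is below both lines, and the ray meets the segment.  In these last two cases, the pair is on the second side and reads $RB$.
\end{proof}

Outside $\Omega$, this leaves room for only two local departures from alternation, unless the viewpoint approaches a base point.

\begin{lemma} \label{near} If $q \notin \Omega$, then $w(p)$ is eventually split or nearly alternating.
\end{lemma}

\begin{proof} Collinearity is preserved under limits.  So if $q \ne s_i$, then eventually the arc of pair $i$ contains only points of $S_\delta$ whose limits lie on the line $qs_i$.

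Suppose first that $q = s_j$.  By (c) and Lemma \ref{correct}, every pair $i \ne j$ is eventually correct.  No three base points are collinear, so the arcs of these pairs are eventually disjoint.  Deleting pair $j$ therefore leaves an alternating word, and $w(p)$ is split by Lemma \ref{words}.

Now suppose that $q$ is not a base point.  Define an \textit{incidence} to be a base line or a wedge $Z_i$ that contains $q$.  At most two base lines contain $q$, and by (a) at most one wedge does.  By (b), two base lines and a wedge cannot all contain $q$.  So there are at most two incidences.  Furthermore, no index occurs in two of them: the lines $s_is_j$ and $s_is_k$ meet only at $s_i$, and by (c) so do $s_is_j$ and $Z_i$.  A pair whose index occurs in no incidence is eventually correct and has no other point in its arc.  We show that each incidence can be repaired by at most one transposition.

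Let the incidence be a base line $s_is_j$.  Then $q \notin Z_i \cup Z_j$, so eventually pairs $i$ and $j$ are correct and their arcs contain no points other than these four.  If the two arcs are disjoint, nothing needs to be done.  Otherwise they lie on the same side, and so the two pairs have the same orientation.  The four points are then consecutive and read $RRBB$ or $BBRR$.  Transposing the middle two letters gives the word of two correct pairs with disjoint arcs.

Let the incidence be a wedge $Z_i$.  Then $q$ is on no base line through $s_i$.  Since $s_i$, $r_0$ and $b_0$ are not collinear, the arc of pair $i$ eventually contains at most one other point, which must be $r_0$ or $b_0$.  If it contains none, then either the pair is correct or transposing its letters makes it so.  If it contains $r_0$, the three points read $RRB$ or $BRR$.  One transposition gives $RBR$, which is the word of $r_0$ followed by a correct pair.  If it contains $b_0$, one transposition similarly gives $BRB$, the word of $b_0$ followed by a correct pair.

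The repairs for different incidences involve disjoint sets of points, and after them the word alternates by (\ref{walls}).  Hence $w(p)$ is nearly alternating.
\end{proof}

Compactness turns these statements about limits into one that holds for all viewpoints at once, and this gives our main result.

\begin{theorem} \label{main} For every $n \ge 1$,
$$
n \le g(n) \le 3n.
$$
The upper bound is achieved by sets in strong general position that span no two parallel lines.
\end{theorem}

\begin{proof} The lower bound is Proposition \ref{lower}.  For $n \le 2$ there are only $n$ circular words with $n$ letters of each color, so let $n \ge 3$.  We claim that for all sufficiently small $\delta$, every colored radial ordering of $S_\delta$ is split or nearly alternating.  If not, there are a sequence $\delta \to 0$ and observation points $p_\delta$ for $S_\delta$ whose words are of neither kind.  The projective plane is compact, so a subsequence of the $p_\delta$ converges to some point $q$.  This contradicts Lemma \ref{far} if $q \in \Omega$, and Lemma \ref{near} otherwise.  The claim follows, and Lemma \ref{words} gives $\rho(S_\delta) \le 3n$.
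\end{proof}

By Theorem \ref{main}, the conjecture $g(n) = \Theta(n^2)$ is false, and it is the lower bound of \cite{DFP12} that has the right order.  The examples are plentiful, since the $n-1$ base points may be any generic set.  We have not determined the constant: if $g(n)/n$ converges, its limit lies between $1$ and $3$.  The construction also depends on the two colors being equally numerous, through (\ref{walls}), and we do not know whether a quadratic lower bound holds when the sizes of the color classes are in a fixed ratio other than $1$.

\end{document}
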